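\documentclass{amsart}
\usepackage{amssymb}

\title[Families of Affine Spaces and Smooth Triviality]{Families of Affine Spaces, Smooth Triviality, and Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thmAL}{Approximation Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\An}{\AA^{n}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We prove that every flat affine morphism of complex varieties whose closed fibers are isomorphic to $\An$ is, in the Euclidean topology, a fiber bundle whose structure group is the group of {\it polynomial\/} automorphisms of $\An$. More precisely, it is isomorphic to a complex vector bundle by a homeomorphism which is an isomorphism of varieties on every fiber. This holds for all $n\geq 2$ and over an arbitrary base. Over a smooth base the homeomorphism can be taken to be a $C^{\infty}$-diffeomorphism, whereas real analytic local trivializations exist if and only if the morphism is locally trivial in the \'etale topology. We also give an application to cyclic group actions which normalize a variable.
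\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Fibrations by affine spaces}
All varieties are defined over $\CC$, and ``open'' refers to the Euclidean topology unless we say otherwise. Following \name{Kraft-Russell} \cite{KR}, an {\it affine fibration with fiber $\An$\/} is a flat affine morphism $\phi\colon X\to Y$ whose closed schematic fibers $X_{y}$ are all isomorphic to $\An$. For $U\subset Y$ we write $X_{U}:=\phi^{-1}(U)$. Throughout the paper $n\geq 2$.

The problem of local triviality of such fibrations originates with \name{Dolgachev-Weisfeiler} \cite{VD}, and it is posed in \cite{KR} for the \'etale topology. Local triviality is known for lines over a normal base \cite{KW} and for planes over a smooth curve \cite{Sa,KZ01}; see also \cite{KR}. If the base is smooth and the fibers over non-closed points are affine spaces as well, then $X\times\AA^{k}$ is a vector bundle for large $k$, by a theorem of \name{Asanuma} \cite{As}. On the other hand, it was recently shown that an $\AA^{3}$-fibration over the line need not be locally trivial in the Zariski topology \cite{OA}, and such examples come in large families \cite{ADWW}. For the fibrations of \name{V\'en\'ereau} \cite{KZ04} the question is undecided.

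\subsection{Smooth triviality}
We keep the requirement that a trivialization be algebraic on every fiber, and we add no variables. What we relax is the dependence on the point of the base.

\begin{defn}
Let $r\in\{0,\infty,\omega\}$, where $Y$ is assumed to be smooth if $r\neq 0$. A {\it $C^{r}$-chart\/} of $\phi$ over an open set $U\subset Y$ is a bijection $h\colon U\times\CC^{n}\to X_{U}$ over $U$ such that $h$ and $h^{-1}$ are of class $C^{r}$ and every $h_{y}\colon\CC^{n}\to X_{y}$ is an isomorphism of algebraic varieties. We use the same word when $U\times\CC^{n}$ is replaced by a complex vector bundle of class $C^{r}$ over $U$.
\end{defn}

Two charts differ by a family of polynomial automorphisms of $\CC^{n}$. The degrees in this family need not be locally bounded. Our main result is that charts always exist.

\begin{thm}\label{main.thm}
Let $\phi\colon X\to Y$ be an affine fibration with fiber $\An$ over an arbitrary variety $Y$. Then there are a topological complex vector bundle $E$ on $Y$ and a homeomorphism $E\simto X$ over $Y$ which is an isomorphism of algebraic varieties on every fiber. If $Y$ is smooth, then $E$ can be taken of class $C^{\infty}$ and the homeomorphism can be taken to be a $C^{\infty}$-diffeomorphism.
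\end{thm}

Since vector bundles on $\CC^{m}$ are trivial, we get the following.

\begin{cor}
Let $\phi\colon\CC^{m+n}\to\CC^{m}$ be a polynomial map whose schematic fibers are all isomorphic to $\An$. Then there are complex valued $C^{\infty}$-functions $u_{1},\dots,u_{n}$ such that $(\phi,u_{1},\dots,u_{n})$ is a diffeomorphism of $\CC^{m+n}$ and such that, for every fiber $F$ of $\phi$, the restrictions $u_{i}|_{F}$ are regular functions which generate $\OOO(F)$.
\end{cor}

This applies to both fibrations of \name{V\'en\'ereau}, and Theorem~\ref{main.thm} applies to the examples of \cite{OA,ADWW}. The next result shows that the problem of \cite{KR} is exactly the passage from $C^{\infty}$ to $C^{\omega}$.

\begin{thm}\label{analytic.thm}
Let $\phi\colon X\to Y$ be an affine fibration with fiber $\An$ where $Y$ is smooth, and let $y\in Y$. There is a real analytic chart over a neighborhood of $y$ if and only if $\phi$ becomes trivial over an \'etale neighborhood of $y$.
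\end{thm}

\subsection{Actions normalizing a variable}
In \cite{KR} the authors also consider group actions on $\AA^{3}$ which normalize a variable. Our method gives a statement about such actions in every dimension.

\begin{thm}\label{linear.thm}
Let a finite cyclic group $\Gamma$ act on $\AA^{n+1}$, and let $t$ be a variable such that $\CC t$ is a faithful representation of $\Gamma$. Assume that the hyperplane $t=0$ is $\Gamma$-isomorphic to a representation $V$. Then there is a $\Gamma$-equivariant diffeomorphism $\CC\times V\simto\AA^{n+1}$ which maps every $\{c\}\times V$ onto the hyperplane $t=c$ by an isomorphism of varieties.
\end{thm}

\subsection{The method and its limits}
It is known that a submersion whose fibers are diffeomorphic to a Euclidean space is a differentiable fiber bundle (see \cite{Me}), but those trivializations do not respect even the complex structure of the fibers. For Stein families with fiber $\CC$ there is the theorem of \name{Nishino} \cite{Ni}.

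We start from the Generic Equivalence Theorem of \cite{KR}, which gives algebraic trivializations along the strata of a stratification of $Y$. A trivialization along one stratum extends to embeddings of large balls into the nearby fibers. After a correction these embeddings preserve volume and are Runge, so they can be approximated by algebraic isomorphisms, by the work of \name{Anders\'en} and \name{Lempert} \cite{An,AL}. We glue the approximations by the \name{Alexander} trick, in such a way that the error vanishes to infinite order along the stratum. Both tools are classical; for their use with parameters see \cite{FL} and \cite[Chapter~4]{Fo}.

These results fall short of a solution of the algebraic problem. We do not decide whether the fibrations of \name{V\'en\'ereau} are locally trivial in the \'etale topology. Nor were we able to make the trivializations holomorphic in $y$, even allowing them to be transcendental on the fibers.

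\bigskip
\section{Stratifications and volume forms}

From now on $\phi\colon X\to Y$ is an affine fibration with fiber $\An$. It is a smooth morphism. In sections 2--4 we put $r:=\infty$ if $Y$ is smooth and $r:=0$ otherwise. We use the following special case of the Generic Equivalence Theorem \cite[\S2]{KR}: {\it there is a dominant \'etale morphism $T\to Y$ such that $T\times_{Y}X\simeq T\times\An$ over $T$.}

\begin{lem}\label{strata.lem}
There are Zariski-closed subsets $Y=Z_{0}\supset Z_{1}\supset\dots\supset Z_{s}=\emptyset$ with the following property. Every $z\in Z_{i}\setminus Z_{i+1}$ has an open neighborhood $U\subset Y\setminus Z_{i+1}$ and a holomorphic map $u\colon X_{U}\to\CC^{n}$ such that $u_{y}\colon X_{y}\to\CC^{n}$ is an isomorphism of varieties for all $y\in U\cap Z_{i}$.
\end{lem}

\begin{proof}
Given $Z_{i}\neq\emptyset$, the result just quoted provides a non-empty smooth Zariski-open subset $S\subset Z_{i}$ and a surjective \'etale morphism $T\to S$ over which $\phi$ is trivial. Put $Z_{i+1}:=Z_{i}\setminus S$. The process stops because $Y$ is Noetherian.

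Let $z\in S$. We may assume that $Y$ is affine and that $X\subset Y\times\CC^{N}$ is closed. Over an affine Zariski-open subset of $T$ containing a point above $z$, the trivialization is given by $n$ polynomials in the coordinates of $\CC^{N}$ whose coefficients are regular functions. Pull these coefficients back by a local holomorphic section of $T\to S$, and extend them holomorphically to a neighborhood of $z$ in $Y$. This defines $u$.
\end{proof}

Each fiber $X_{y}$ carries a nowhere vanishing algebraic $n$-form, unique up to a scalar. We need to know that these forms fit together. Put $dx:=dx_{1}\wedge\dots\wedge dx_{n}$.

\begin{lem}\label{volume.lem}
Let $u\colon X_{U}\to\CC^{n}$ be holomorphic, and let $\sigma\colon U\to X$ be a holomorphic section such that $du_{y}$ is invertible at $\sigma(y)$ for all $y\in U$. Denote by $\omega_{y}$ the nowhere vanishing algebraic $n$-form on $X_{y}$ which agrees with $u_{y}^{*}dx$ at $\sigma(y)$. Then the function $J\colon X_{U}\to\CC$ defined by $u_{y}^{*}dx=J\cdot\omega_{y}$ is continuous, and it is holomorphic if $Y$ is smooth.
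\end{lem}

\begin{proof}
First let $Y$ be smooth and irreducible; then so is $X$. The generic fiber $X_{\eta}$ becomes an affine space over a finite Galois extension $L$ of $\CC(Y)$. Since $\An_{L}$ has trivial Picard group and only constant units, Hilbert's Theorem~90 gives $\Pic X_{\eta}=0$. A prime divisor of $X$ which does not dominate $Y$ is the pull-back of a prime divisor of $Y$, because $\phi$ is smooth with irreducible fibers. Hence $\Pic Y\to\Pic X$ is surjective. In particular, locally over $Y$ the line bundle $\Omega^{n}_{X/Y}$ has an algebraic generator $\theta$. Then $\omega_{y}=c(y)\theta_{y}$, where $c=(u^{*}dx/\theta)\circ\sigma$ is holomorphic without zeros. So $J$ is holomorphic.

In general choose a proper surjective morphism $\tilde Y\to Y$ with $\tilde Y$ smooth. By the first case the pull-back of $J$ to $\tilde Y\times_{Y}X_{U}$ is continuous. The projection of this space to $X_{U}$ is proper and surjective, and so $J$ is continuous.
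\end{proof}

\bigskip
\section{Families of automorphisms}

Denote by $B_{R}\subset\CC^{n}$ the open ball of radius $R$ around $0$. A holomorphic map $k\colon B_{R}\to\CC^{n}$ is called {\it normalized\/} if $k(0)=0$ and $Dk(0)=I$. For such a map we put
$$
k^{[\lambda]}(x):=\int_{0}^{1}Dk(s\lambda x)\,x\,ds\qquad(0\leq\lambda\leq1).
$$
Thus $k^{[\lambda]}(x)=\lambda^{-1}k(\lambda x)$ for $\lambda>0$, and $k^{[0]}=\id$. If $k$ is a polynomial automorphism, then so is $k^{[\lambda]}$, with inverse $(k^{-1})^{[\lambda]}$.

\begin{rem}\label{contraction.rem}
If $k(0)=0$ and $\|Dk-I\|\leq\frac1{10}$ on $B_{R}$, then $k$ is injective, $|k(x)|\leq\frac{11}{10}|x|$, and $k(B_{R})\supset B_{9R/10}$. This follows from the contraction principle.
\end{rem}

Recall that a Stein domain is {\it Runge\/} if every holomorphic function on it is a locally uniform limit of holomorphic functions defined on the whole ambient space. We will use the following results from \cite{An} and \cite{AL}; see also \cite[Chapter~4]{Fo}.

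\begin{thmAL}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] The homogeneous polynomial vector fields on $\CC^{n}$ of degree $d$ and divergence zero are spanned by the shear fields $\ell(x)^{d}e$, where $e\in\CC^{n}$ and $\ell$ is a linear form with $\ell(e)=0$.
\item[(b)] An injective holomorphic map $B_{R}\to\CC^{n}$ with Jacobian determinant $1$ and Runge image is a locally uniform limit of polynomial automorphisms with Jacobian determinant $1$.
\end{enumerate}
\end{thmAL}

A {\it $C^{r}$-family\/} $(k_{y})$ of holomorphic maps is one for which $(y,x)\mapsto k_{y}(x)$ is of class $C^{r}$. We need a version of (b) for families, but only close to the identity. The proof is the usual one, and we include it because of the derivatives with respect to $y$.

\begin{lem}\label{parameter.lem}
Let $P\subset Y$ be open, and let $(\kappa_{y})_{y\in P}$ be a $C^{r}$-family of normalized maps $B_{4R}\to\CC^{n}$ with Jacobian determinant $1$ and $\|D\kappa_{y}-I\|\leq\frac1{10}$. Let $Q\subset P$ be compact. Then there is a sequence of $C^{r}$-families of normalized polynomial automorphisms, parametrized by $P$, which converges to $\kappa$ uniformly on $Q\times\overline{B}_{2R}$, together with all derivatives if $r=\infty$.
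\end{lem}

\begin{proof}
Each $\kappa_{y}^{[\lambda]}$ satisfies the same assumptions as $\kappa_{y}$. By Remark~\ref{contraction.rem} the vector field
$$
\xi_{y,\lambda}:=\bigl(\partial_{\lambda}\kappa_{y}^{[\lambda]}\bigr)\circ\bigl(\kappa_{y}^{[\lambda]}\bigr)^{-1}
$$
is holomorphic on $B_{3R}$. It is of class $C^{r}$ in $(y,\lambda,x)$, has divergence zero, and vanishes to second order at $0$. The integral curve of this time dependent field starting at $x\in\overline B_{2R}$ is $\lambda\mapsto\kappa_{y}^{[\lambda]}(x)$, and it stays in $\overline B_{11R/5}$.

Replace $\xi$ by a Taylor polynomial in $x$ of high degree, and then by a step function in $\lambda$. The resulting fields approximate $\xi$ uniformly on $Q\times[0,1]\times\overline B_{5R/2}$, together with any given number of derivatives in $(y,x)$ if $r=\infty$. By the standard estimates for ordinary differential equations their time one maps approximate $\kappa$ in the same sense on $Q\times\overline B_{2R}$.

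By part (a) above, such a time one map is a finite composition of time one maps of fields $\sum_{i=1}^{M}c_{i}(y)\eta_{i}$, where the $\eta_{i}$ are fixed shear fields of degree $\geq2$ and the $c_{i}$ are of class $C^{r}$ on $P$. The products
$$
\bigl(\exp(c_{1}\eta_{1}/N)\circ\dots\circ\exp(c_{M}\eta_{M}/N)\bigr)^{N}
$$
are normalized polynomial automorphisms. For $N\to\infty$ they converge to the time one map of $\sum c_{i}\eta_{i}$, locally uniformly on the open set of those $(c,x)\in\CC^{M}\times\CC^{n}$ where this map is defined. They are holomorphic in $(c,x)$, so all derivatives converge as well. Substituting $c=c(y)$ finishes the proof.
\end{proof}

Charts cannot be added, but they can be glued as follows. Let $E$ be a $C^{r}$ vector bundle on an open set $W\subset Y$, and let $(U_{j})_{j\geq1}$ be a locally finite open covering of $W$. Let $\chi_{j}\colon W\to[0,1]$ be $C^{r}$-functions with compact supports $Q_{j}\subset U_{j}$ such that the interiors $V_{j}$ of the sets $\chi_{j}^{-1}(1)$ cover $W$.

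\begin{lem}\label{glue.lem}
Let $h_{j}\colon E|_{U_{j}}\to X_{U_{j}}$ be $C^{r}$-charts such that $h_{i,y}^{-1}\circ h_{j,y}$ is normalized for all $y\in U_{i}\cap U_{j}$. Then there is a $C^{r}$-chart $H\colon E\to X_{W}$ with the following property. Near a given point $y\in W$ it is obtained from one of the $h_{j}$ with $y\in Q_{j}$ by operations of the form
\begin{equation}\tag{$*$}\label{glue.eq}
h\ \longmapsto\ h\circ(h^{-1}\circ h_{j})^{[\chi_{j}]},
\end{equation}
at most one for each $j$ with $y\in Q_{j}$.
\end{lem}

\begin{proof}
We define charts $H_{j}$ over $W_{j}:=V_{1}\cup\dots\cup V_{j}$ recursively, starting from $W_{0}=\emptyset$. Put $H_{j}:=h_{j}$ over $V_{j}$, put $H_{j}:=H_{j-1}$ over $W_{j-1}\setminus Q_{j}$, and over $W_{j-1}\cap U_{j}$ apply \eqref{glue.eq} to $H_{j-1}$. Since $k^{[0]}=\id$ and $k^{[1]}=k$, these definitions agree on the overlaps. The operation \eqref{glue.eq} does not change the value or the derivative at $0\in E_{y}$, so the recursion can go on. The sequence $(H_{j})$ is locally stationary, and $H$ is its limit.
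\end{proof}

\bigskip
\section{Extension across a stratum}

The following proposition is the main step.

\begin{prop}\label{extension.prop}
Let $U\subset Y$ be open and $Z\subset U$ closed. Assume that
\begin{enumerate}
\item[(i)] every point of $U\setminus Z$ has a neighborhood with a $C^{r}$-chart;
\item[(ii)] there is a holomorphic map $u\colon X_{U}\to\CC^{n}$ such that $u_{z}$ is an isomorphism of varieties for all $z\in Z$.
\end{enumerate}
Then every point of $Z$ has a neighborhood with a $C^{r}$-chart $h$ such that $h_{z}=u_{z}^{-1}$ for $z\in Z$.
\end{prop}

\begin{proof}
We shrink $U$ around the given point. Then we may assume that $U$ lies in some $\CC^{d}$, as an open subset if $Y$ is smooth. We write $\delta(y)$ for the distance from $y$ to $Z$. The map $(\phi,u)\colon X_{U}\to U\times\CC^{n}$ is locally biholomorphic along $X_{Z}$. So we may also assume that there is a holomorphic section $\sigma$ over $U$ with $u\circ\sigma=0$, along which $du_{y}$ is invertible. Define $\omega_{y}$ and $J$ as in Lemma~\ref{volume.lem}. By (ii) we have $J=1$ on $X_{Z}$.

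\smallskip
(a) {\it Volume preserving embeddings of large balls.} Let $m\geq1$ and $z\in Z$. The map $(\phi,u)$ is injective on the compact set $u_{z}^{-1}(\overline B_{10m})$, hence biholomorphic on a neighborhood of it. For $y$ close to $z$ its inverse gives an embedding $f_{y}$ of a neighborhood of $\overline B_{10m}$ into $X_{y}$, with $u_{y}\circ f_{y}=\id$ and $f_{y}(0)=\sigma(y)$. We have $f_{y}^{*}\omega_{y}=a_{y}\,dx$, where $a_{y}:=1/(J\circ f_{y})$ is a $C^{r}$-family and $a_{z}=1$. Put
$$
A_{y}(x):=n\int_{0}^{1}a_{y}(sx)\,s^{n-1}\,ds,\qquad v_{y}(x):=A_{y}(x)^{1/n}\,x .
$$
For $y$ close to $z$ the function $A_{y}$ is close to $1$, the principal root is defined, and $\|Dv_{y}-I\|\leq\frac1{10}$ on $B_{10m}$. An integration by parts gives
$$
\det Dv_{y}=A_{y}+\frac1n\sum_{i}x_{i}\frac{\partial A_{y}}{\partial x_{i}}=a_{y}.
$$
Therefore $g_{y}:=f_{y}\circ v_{y}^{-1}$ is an embedding of $B_{8m}$ into $X_{y}$ with $g_{y}^{*}\omega_{y}=dx$.

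The image of $g_{y}$ is Runge in $X_{y}$. Indeed, a holomorphic function on it is a limit of polynomials in $g_{y}^{-1}=v_{y}\circ u_{y}$, the map $v_{y}$ is a limit of polynomials on $B_{10m}$, and $u_{y}$ is holomorphic on all of $X_{y}$.

The germ of $g_{y}$ at $0$ does not depend on $z$ or $m$. We have thus found open neighborhoods $Y_{1}\supset Y_{2}\supset\cdots$ of $Z$ and a single $C^{r}$-map
$$
g\colon\bigcup_{m}Y_{m}\times B_{8m}\to X
$$
such that, for $y\in Y_{m}$, the map $g_{y}\colon B_{8m}\to X_{y}$ is an embedding with Runge image and $g_{y}^{*}\omega_{y}=dx$. Moreover $g_{z}=u_{z}^{-1}$ for $z\in Z$.

\smallskip
(b) {\it Local approximation by charts.} Put $W:=Y_{1}\setminus Z$. For $p\in W$ let $m=m(p)$ be the largest integer such that $p\in Y_{m}$ and $m\leq1+1/\delta(p)$. Then $m(p)\to\infty$ when $p$ tends to a point of $Z$.

By (i) there is a chart $e$ near $p$. Composing it with a $C^{r}$-family of affine maps we can achieve that $\kappa_{y}:=e_{y}^{-1}\circ g_{y}$ is normalized. The form $e_{y}^{*}\omega_{y}$ is algebraic and has no zeros, so it is a constant multiple of $dx$. The constant is $1$, as one sees at the origin. Hence $\kappa_{y}\colon B_{8m}\to\CC^{n}$ has Jacobian determinant $1$ and Runge image.

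By the Approximation Theorem, $\kappa_{p}$ is a limit of polynomial automorphisms $\alpha_{\nu}$, which we may take normalized. Then $\alpha_{\nu}^{-1}\circ\kappa_{p}$ converges locally uniformly to the identity. Replace $e$ by $e\circ\alpha_{\nu}$ for large $\nu$. We obtain an open neighborhood $P_{p}\subset W\cap Y_{m}$ of $p$ such that $\|D\kappa_{y}-I\|\leq\frac1{10}$ on $B_{4m}$ for all $y\in P_{p}$. We also arrange that $|y-p|<\delta(p)/2$ on $P_{p}$.

To measure the distance of a family $k$ from the identity, let $\|k\|_{y,\mu,R}$ be the supremum on $\{y\}\times B_{R}$ of the norms of all partial derivatives of $k-\id$ of order at most $\min(\mu,r)$, with respect to the base and the fiber. Let $Q\subset P_{p}$ be compact, and approximate $\kappa$ by families $b$ as in Lemma~\ref{parameter.lem}. Then $e\circ b$ is a chart over $P_{p}$, and $g^{-1}\circ e\circ b=\kappa^{-1}\circ b$, where $\kappa_{y}^{-1}$ is defined on $B_{3m}$. This proves the following.

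\smallskip\noindent
{\it For every $\varepsilon>0$ there is a chart $h'$ over $P_{p}$ such that $g^{-1}\circ h'$ is normalized and $\|g^{-1}\circ h'\|_{y,m,2m}<\varepsilon$ for all $y\in Q$.}

\smallskip\noindent
It is essential that $P_{p}$ does not depend on $\varepsilon$.

\smallskip
(c) {\it Gluing.} Choose $U_{j}$, $\chi_{j}$ and $Q_{j}$ as for Lemma~\ref{glue.lem}, with $U_{j}\subset P_{p_{j}}$ for some $p_{j}\in W$. Put
$$
m_{j}:=m(p_{j}),\qquad \mu(y):=\min\{m_{j}\mid y\in Q_{j}\}\quad\text{for }y\in W .
$$
If $y\in Q_{j}$, then $|y-p_{j}|<\delta(p_{j})/2$, hence $|y-p_{j}|<\delta(y)$. It follows that $\mu(y)\to\infty$ when $y$ tends to a point of $Z$.

Given numbers $\varepsilon_{j}>0$, step (b) provides charts $h_{j}$ over $U_{j}$ such that $k_{j}:=g^{-1}\circ h_{j}$ is normalized and $\|k_{j}\|_{y,m_{j},2m_{j}}<\varepsilon_{j}$ for $y\in Q_{j}$. Let $H$ be the chart over $W$ obtained from them by Lemma~\ref{glue.lem}. We claim that, for suitable $\varepsilon_{j}$, the map $K_{y}:=g_{y}^{-1}\circ H_{y}$ is defined on $B_{\mu(y)}$ and
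\begin{equation}\tag{$**$}\label{flat.eq}
\|K\|_{y,\mu(y),\mu(y)}\leq\delta(y)^{2}\qquad\text{for all }y\in W.
\end{equation}

The operation \eqref{glue.eq} commutes with composition from the left by $g^{-1}$. So the germ of $K$ at $(y,0)$ is obtained from the $k_{i}$ with $y\in Q_{i}$ by the operations
$$
k\longmapsto k\circ(k^{-1}\circ k_{i})^{[\chi_{i}]}.
$$
Suppose that $k$ and $k_{i}$ are sufficiently close to the identity on a ball, together with their derivatives up to a given order. Then the result is defined on any given smaller ball, and it is as close to the identity there as we wish, in the same sense. This follows from Remark~\ref{contraction.rem}, Cauchy's estimates and the chain rule. The closeness required depends only on the two radii, the order, and bounds for the derivatives of $\chi_{i}$. By the identity theorem the equation $H_{y}=g_{y}\circ K_{y}$ persists on the smaller ball.

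Now fix $j$. The compact set $Q_{j}$ meets only finitely many $Q_{i}$. On $Q_{j}$ the number of operations is bounded, $\mu$ takes finitely many values, the derivatives of the $\chi_{i}$ up to order $\min(m_{j},r)$ are bounded, and $\delta$ has a positive minimum. Hence there is an $\varepsilon_{j}'>0$ such that \eqref{flat.eq} holds on $Q_{j}$ as soon as $\varepsilon_{i}\leq\varepsilon_{j}'$ for all $i$ with $Q_{i}\cap Q_{j}\neq\emptyset$. This imposes only finitely many conditions on each $\varepsilon_{i}$, and the claim follows.

\smallskip
(d) {\it Conclusion.} Define $h\colon Y_{1}\times\CC^{n}\to X_{Y_{1}}$ by $h_{y}:=H_{y}$ for $y\in W$ and $h_{z}:=u_{z}^{-1}$ for $z\in Z$. Every $h_{y}$ is an isomorphism of varieties. Put $K_{z}:=\id$ for $z\in Z$. Since $\mu(y)\to\infty$, the map $K$ is defined on a neighborhood of $Z\times\CC^{n}$, and there $h=g\circ K$.

By \eqref{flat.eq}, $K$ is continuous. If $r=\infty$, then near any point of $Z\times\CC^{n}$ each partial derivative of $K-\id$ over $W$ is $O(\delta^{2})$. Its extension by zero is therefore differentiable along $Z\times\CC^{n}$, with derivative zero. By induction on the order, $K$ is of class $C^{\infty}$. In both cases $h$ is of class $C^{r}$, and so is $h^{-1}$, by the inverse function theorem with parameters.
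\end{proof}

\bigskip
\section{Smooth charts and real analytic charts}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $r$ be as before, and let $Z_{0}\supset\dots\supset Z_{s}$ be given by Lemma~\ref{strata.lem}. We show by induction on $i$ that every point of $Y\setminus Z_{i}$ has a neighborhood in $Y$ with a $C^{r}$-chart. For $i=0$ there is nothing to prove. For $z\in Z_{i}\setminus Z_{i+1}$ take $U$ and $u$ from the lemma, and apply Proposition~\ref{extension.prop} with $Z:=U\cap Z_{i}$. Its assumption (i) is the induction hypothesis.

In particular $\phi$ is a $C^{r}$ fiber bundle with contractible fiber over a paracompact base. So it has a section $\sigma$ of class $C^{r}$. Put $E:=\sigma^{*}T_{X/Y}$. Composing the local charts with families of affine maps we obtain charts $h_{j}\colon E|_{U_{j}}\to X_{U_{j}}$ which send $0\in E_{y}$ to $\sigma(y)$ and whose derivative there is the identity of $E_{y}=T_{\sigma(y)}X_{y}$. By Lemma~\ref{glue.lem} there is a chart $E\to X$ over all of $Y$.
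\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic.thm}]
A trivialization over an \'etale neighborhood gives a holomorphic chart. Conversely, let $h$ be a real analytic chart over a connected open neighborhood $U$ of $y$. We may assume that $Y$ is affine, that $X\subset Y\times\CC^{N}$ is closed, and that $\Omega^{n}_{X/Y}$ has an algebraic generator $\theta$ (see the proof of Lemma~\ref{volume.lem}).

The coefficients of the polynomial maps $h_{p}\colon\CC^{n}\to\CC^{N}$ are real analytic functions of $p\in U$. By Baire's theorem $\deg h_{p}$ is bounded on a non-empty open set, and therefore on $U$. Write $h_{p}^{*}\theta=c(p)\,dx$. Let $D$ be the algebra of real analytic functions on $U$ generated by $\OOO(Y)$, by $c^{\pm1}$ and by the finitely many non-zero coefficients of $h$. It is a domain, and the image of $U$ in the variety $T:=\Spec D$ is Zariski-dense. The chart defines a $T$-morphism
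$$
\Phi\colon T\times\An\to T\times_{Y}X,
$$
which is \'etale because $\Phi^{*}\theta=c\,dx$.

The set of $q\in T$ for which $\Phi_{q}$ is an isomorphism is constructible and contains the image of $U$. Hence it contains a dense Zariski-open set $T'$. If two different points had the same image under the open map $\Phi$, then all points of a non-empty open set would have two preimages. This is impossible, since such a set meets $T'\times_{Y}X$. Thus $\Phi$ is injective. An injective polynomial map $\CC^{n}\to\CC^{n}$ is surjective, so $\Phi$ is bijective and \'etale, i.e., an isomorphism.

Finally, let $w=(w_{1},\dots,w_{d})$ be local holomorphic coordinates centered at $y$. Expanding in powers of $w,\bar w$ and then setting $\bar w=0$ defines an $\OOO(Y)$-algebra homomorphism $D\to\CC[\![w]\!]=\widehat\OOO_{Y,y}$. So $T\to Y$ has a formal section at $y$. By \name{Artin}'s approximation theorem \cite{Ar} it has a section over an \'etale neighborhood of $y$, and the pull-back of $\Phi$ is the desired trivialization.
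\end{proof}

\bigskip
\section{Cyclic groups normalizing a variable}

\begin{proof}[Proof of Theorem~\ref{linear.thm}]
Put $X:=\AA^{n+1}$, $Y:=\CC$ and $\phi:=t$, and identify $V$ with $\CC^{n}$ in such a way that $\Gamma$ acts by unitary maps. Extend the given isomorphism $X_{0}\simto V$ to a morphism $u\colon X\to V$. By averaging we may assume that $u$ is equivariant.

We go through the proof of Proposition~\ref{extension.prop} with $Z=\{0\}$, taking for the $Y_{m}$ discs around $0$. The objects $\sigma$, $J$, $f$, $v$ and $g$ are determined by $u$, so they are compatible with $\Gamma$. Since $\Gamma$ acts freely on $W=Y_{1}\setminus\{0\}$, we can take each $P_{p}$ so small that its translates are pairwise disjoint. We choose the covering and the functions $\chi_{j}$ on $W/\Gamma$. Each $U_{j}$ is then a disjoint union of translates of a subset of $P_{p_{j}}$. We define $h_{j}$ over this subset as before and transport it by $\Gamma$. The operation \eqref{glue.eq} commutes with linear maps, and so the resulting chart over a disc is equivariant. Near every other orbit in $\CC$ an equivariant chart is obtained by transport.

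The bundle $X_{\CC^{*}}/\Gamma\to\CC^{*}/\Gamma$ has contractible fibers. Hence the restriction of $\sigma$ to a small disc extends to an equivariant $C^{\infty}$-section over $\CC$, again denoted by $\sigma$. Gluing as in the proof of Theorem~\ref{main.thm}, with invariant functions $\chi_{j}$, we get an equivariant chart $\sigma^{*}T_{X/Y}\simto X$. As $\CC$ contracts equivariantly to $0$, the $\Gamma$-vector bundle $\sigma^{*}T_{X/Y}$ is isomorphic to $\CC\times V$.
\end{proof}

\par\bigskip

\end{document}
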